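\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pp}{\mathbin{\!/\mkern-5mu/\!}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the wave envelope estimate for the cone in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the wave envelope estimate of Guth, Wang and Zhang for the cone in $\RR^3$, and of their square function estimate. The main step is a bilinear inequality with no loss, which we derive from a cancellation discovered by Cushman, Demeter and Wu.
\end{abstract}

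\maketitle

\section{Introduction}

\subsection{Main results}

We study the $L^4$ norm of a function whose frequencies lie near the cone $\Gamma=\{\xi_1^2+\xi_2^2=\xi_3^2,\ 1/2\le\xi_3\le1\}$. Fix $R\ge1$. The $R^{-1}$-neighborhood of $\Gamma$ has a boundedly overlapping cover by boxes $\theta$ with sides about $1$, $R^{-1/2}$ and $R^{-1}$, called sectors. Throughout the paper,
$$f=\sum_\theta f_\theta,\qquad g=\sum_\theta|f_\theta|^2,$$
and the only assumption on $f_\theta$ is that its Fourier transform is supported in $\theta$.

\begin{theorem}[Square function estimate]\label{sqfun}
We have
$$\int_{\RR^3}|f|^4\lesssim(\log 2R)^2\int_{\RR^3}g^2.$$
\end{theorem}

The main theorem of Guth, Wang and Zhang \cite{GWZ} has local averages on the right-hand side. For each dyadic $s\in[R^{-1/2},1]$, group the $\theta$ into larger sectors $\tau\in\SSS_s$ of angular width $s$. Let $U_{\tau,R}$ be the $Rs^2\times Rs\times R$ box oriented like the dual of $\tau$, and let $U\pp U_{\tau,R}$ run over a tiling of $\RR^3$ by its translates. Put
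$$g_\tau=\sum_{\theta\subset\tau}|f_\theta|^2,\qquad S_Uf=g_\tau^{1/2}\,1_U.$$
Section \ref{secoutline} makes these definitions precise.

\begin{theorem}[Wave envelope estimate]\label{main}
With $s$ running over dyadic numbers,
$$\int_{\RR^3}|f|^4\lesssim(\log 2R)^2\sum_{R^{-1/2}\le s\le1}\ \sum_{\tau\in\SSS_s}\ \sum_{U\pp U_{\tau,R}}|U|^{-1}\|S_Uf\|_{L^2}^4.$$
\end{theorem}

These are Theorems 1.1 and 1.3 of \cite{GWZ}, where the factor $(\log2R)^2$ appears as $C_\epsilon R^\epsilon$. The square function problem goes back to Mockenhaupt \cite{M} and Mockenhaupt--Seeger--Sogge \cite{MSS}. Its solution implies Sogge's local smoothing conjecture \cite{S} in $2+1$ dimensions; see \cite[Section 2]{GWZ}. Earlier progress on these questions includes work of Wolff \cite{W}, Lee--Vargas \cite{LV} and Bourgain--Demeter \cite{BD}. The proof in \cite{GWZ} is an induction on scales which combines Lorentz rescaling, estimates for the parabola and a Kakeya-type bound. Guth and Maldague \cite{GM} refined Theorem \ref{main} along the same lines. Recently Cushman, Demeter and Wu \cite{CDW} found a much more elementary proof of Theorem \ref{sqfun}, and showed that the best factor there is $\log 2R$.

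The estimates in this paper are therefore known, and our contribution is the proof. It is contained in Sections \ref{secoutline}--\ref{secbil}, and it uses nothing deeper than Plancherel's theorem. Section \ref{secsharp}, which is not needed for the two theorems, recovers the factor $\log2R$ in one more paragraph.

\subsection{Proof strategy}

Discard all but a well-separated set of sectors, and label each remaining sector by its angle $a$. For an interval $I$ of angles, let
\begin{equation}\label{defs}
f_I=\sum_{a\in I}f_a,\qquad g_I=\sum_{a\in I}|f_a|^2,\qquad B_I=\sum_{a,b\in I}\sgn(a-b)f_a\overline{f_b}.
\end{equation}
Apart from the diagonal terms, $\int f_a\overline{f_b}f_c\overline{f_d}$ vanishes unless the chords $ac$ and $bd$ of the circle cross. For disjoint intervals $I$ and $J$, this yields two exact identities:
\begin{align}
\int|B_I|^2&=\sum_{a,b\in I,\ a\ne b}\int|f_af_b|^2,\label{id1}\\
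\int|f_If_J|^2&=\int g_Ig_J+\int B_IB_J.\label{id2}
\end{align}
Together they give $\int|f_If_J|^2\le\frac12\int(g_I+g_J)^2$. This bound has no loss, even when $I$ and $J$ are adjacent. So we can prove Theorem \ref{sqfun} by repeatedly cutting the set of sectors in half.

Theorem \ref{main} then follows from a Kakeya-type estimate, which is Lemma 1.4 of \cite{GWZ}. We prove it in Section \ref{seckak}.

\begin{lemma}\label{kakeya}
We have
$$\int_{\RR^3}g^2\lesssim\sum_{R^{-1/2}\le s\le1}\ \sum_{\tau\in\SSS_s}\ \sum_{U\pp U_{\tau,R}}|U|^{-1}\|S_Uf\|_{L^2}^4.$$
\end{lemma}

\subsection{Relationship with earlier proofs}

The shortest earlier route to Theorem \ref{main} that we know combines \cite{CDW} with Section 4 of \cite{GWZ}. Two essential ideas below are due to Cushman, Demeter and Wu. One is the crossing property \cite[Lemmas 3.1 and 3.2]{CDW}. The other is the resulting $L^2$ bound for the signed sum $B_I$ \cite[Corollary 2.3]{CDW}, of which \eqref{id1} is an exact form. We simplify that route in three places.

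First, $B_I$ only sees the imaginary part of $\sum_{a>b}f_a\overline{f_b}$, whereas $|f_I|^2$ involves the real part. In \cite{CDW} the real part is reconstructed by modulating the $f_a$ and integrating against a truncated Hilbert kernel, or against its Littlewood--Paley pieces. Identity \eqref{id2}, which we have not seen elsewhere, makes this reconstruction unnecessary. We use no modulations and no kernel estimates. The bisection that takes their place is the most basic form of the Bourgain--Guth argument \cite{BG}.

Second, \cite{CDW} treats four distinct sectors by a determinant computation. Repeated sectors need a separate argument, using either a quadratic form or a bootstrap. Here one linear functional handles all cases. (The methods of \cite{CDW} also cover unequal and radially unbounded sectors, which we do not consider.)

Third, in Lemma \ref{kakeya} we keep the plan of \cite{GWZ}, which is to apply Cauchy--Schwarz to $\hat g$ one frequency at a time. But we do not decompose frequency space or count overlaps of centered planks. Their role is played by the fact that $\{\alpha:|\rho\cos\alpha-h|\le\eta\}$ consists of two arcs of equal length.

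\section{Outline of the proof of the main theorem}\label{secoutline}

In this section we fix the definitions, state the bilinear estimate, and deduce both theorems. Write $\delta=R^{-1/2}$. For an angle $\alpha$, consider the orthogonal frame
$$\bc(\alpha)=(\cos\alpha,\sin\alpha,1),\qquad\bt(\alpha)=(-\sin\alpha,\cos\alpha,0),\qquad\bn(\alpha)=(\cos\alpha,\sin\alpha,-1).$$
Fix a constant $A\ge1$. All implicit constants depend only on $A$. The sector $\tau$ of aperture $s$ and direction $\alpha_\tau$, and its box $U_{\tau,R}$, are
\begin{align*}
\tau&=\{\xi:\ A^{-1}\le\bc\cdot\xi\le A,\ \ |\bt\cdot\xi|\le As,\ \ |\bn\cdot\xi|\le As^2\},\\
U_{\tau,R}&=\{x:\ |\bc\cdot x|\le Rs^2,\ \ |\bt\cdot x|\le Rs,\ \ |\bn\cdot x|\le R\},
\end{align*}
with the frame evaluated at $\alpha_\tau$. Let $\SSS_s$ be a family of sectors of aperture $s$ having at most $A$ directions in any arc of length $s$. The $\theta$ are the members of $\SSS_\delta$. For each dyadic $s\in[\delta,1]$, every $\theta$ is assigned to one $\tau\in\SSS_s$ whose direction is within $As$ of $\alpha_\theta$ on the circle, and $\theta\subset\tau$ refers to this assignment. For a suitable absolute $A$, this includes the setting of \cite{GWZ}.

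The only property of $\theta$ that we use is that each $\xi\in\theta$ has the form
\begin{equation}\label{form}
\xi=r\,\bc(\alpha)+O(\delta^2),\qquad r\sim1,\quad|\alpha-\alpha_\theta|\lesssim\delta.
\end{equation}
Indeed, in the frame at $\alpha_\theta$ we have $\xi=r\bc+\mu\bt+O(\delta^2)$ with $r\sim1$ and $|\mu|\lesssim\delta$. Since $\bc'=\bt$, we can take $\alpha=\alpha_\theta+\mu/r$.

We may assume that the $f_\theta$ are Schwartz functions. To see this, multiply them by $\psi(\eta x)$, where $\hat\psi\in C_c^\infty$ and $|\psi|\le\psi(0)=1$. For small $\eta$ this at worst doubles $A$, and it does not increase the right-hand side of any of our estimates. Then let $\eta\to0$ and apply Fatou's lemma.

Let $K$ be a large constant depending only on $A$. Call a family of sectors $\theta$ \emph{sparse} if their directions lie in a half-open interval of length $1$ and differ pairwise by at least $K\delta$. Given a sparse family, we write $\theta_a$ and $f_a$ for the sector and the function with direction $a$, and we use the notation \eqref{defs}. The next lemma is proved in Section \ref{secbil}.

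\begin{lemma}\label{bilinear}
For a sparse family and any two disjoint intervals $I,J\subset\RR$,
$$\int|f_If_J|^2\le\frac12\int(g_I+g_J)^2.$$
\end{lemma}

\begin{proof}[Proof of Theorems \ref{sqfun} and \ref{main}]
Cut $[0,2\pi)$ into seven intervals of length at most $1$. In each one, list the directions in increasing order and sort them by their position modulo $\lceil A(K+1)\rceil$. This splits $\SSS_\delta$ into $O(1)$ sparse families, each with $O(R^{1/2})$ members. By the triangle inequality, Theorem \ref{sqfun} reduces to the following claim about a sparse family: if an interval $I$ contains at most $2^m$ directions, then
\begin{equation}\label{claim}
\|f_I\|_4^2\le(3m+1)\|g_I\|_2.
\end{equation}

For $m=0$ the two sides are equal. For $m\ge1$, cut $I$ into intervals $I_1,I_2$ containing at most $2^{m-1}$ directions each. Any complex numbers $u,v$ satisfy
$$|u+v|^2\le\max(|u|,|v|)^2+3|uv|\le(|u|^4+|v|^4)^{1/2}+3|uv|.$$
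Put $u=f_{I_1}$ and $v=f_{I_2}$, and take $L^2$ norms. Induction on $m$ and Lemma \ref{bilinear} give
\begin{align*}
\|f_I\|_4^2&\le\big(\|f_{I_1}\|_4^4+\|f_{I_2}\|_4^4\big)^{1/2}+3\|f_{I_1}f_{I_2}\|_2\\
&\le(3m-2)\big(\|g_{I_1}\|_2^2+\|g_{I_2}\|_2^2\big)^{1/2}+3\|g_I\|_2.
\end{align*}
Since $g_{I_1}^2+g_{I_2}^2\le g_I^2$, this proves \eqref{claim}, and with it Theorem \ref{sqfun}. Combining Theorem \ref{sqfun} with Lemma \ref{kakeya} gives Theorem \ref{main}.
\end{proof}

\section{A Kakeya-type estimate}\label{seckak}

\begin{proof}[Proof of Lemma \ref{kakeya}]
The Fourier transform of $|f_\theta|^2$ is supported in $\theta-\theta$. Fix a frequency $\omega$ which lies in at least one of these sets, and define
$$p(\alpha)=\omega\cdot\bn(\alpha),\qquad E=\{\alpha\in\RR/2\pi\mathbb Z:\ |p(\alpha)|\le C_0\delta^2\}.$$
We have $\bc(\beta)\cdot\bn(\alpha)=\cos(\alpha-\beta)-1$. So by \eqref{form}, for a large enough constant $C_0$,
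\begin{equation}\label{arc}
\omega\in\theta-\theta\quad\Longrightarrow\quad[\alpha_\theta-\delta,\alpha_\theta+\delta]\subset E.
\end{equation}
The function $p$ has the form $\rho\cos(\alpha-\alpha_0)-\omega_3$, so it is even about $\alpha_0$ and monotone on $[\alpha_0,\alpha_0+\pi]$. Hence $E$ is the union of two closed arcs of the same length $\ell\le\pi$, and $\ell\ge\delta$ by \eqref{arc}. Choose a dyadic $s\in[\delta,1]$ with $s\sim\ell$.

Call $\tau\in\SSS_s$ \emph{active} if $\omega\in\theta-\theta$ for some $\theta\subset\tau$. In that case, by \eqref{arc}, $\alpha_\tau$ is within $O(s)$ of the midpoint $\beta$ of one of the two arcs. So there are $O(1)$ active sectors, and
\begin{equation}\label{CS}
|\hat g(\omega)|^2\lesssim\sum_{\tau\text{ active}}|\hat g_\tau(\omega)|^2.
\end{equation}

Let $\tau$ be active. We have the exact formula
$$p(\beta+u)=p(\beta)+p'(\beta)\sin u+p''(\beta)(1-\cos u).$$
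The left side is $O(\delta^2)$ at $u=0,\pm\ell/2$, so $|p^{(k)}(\beta)|\lesssim\delta^2s^{-k}$ for $k=0,1,2$. The formula and its derivatives then give the same bounds at $\alpha_\tau=\beta+O(s)$. Because $\bt=\bn'$ and $\bc=-\bn-2\bn''$, in the frame at $\alpha_\tau$ we get
$$|\omega\cdot\bn|\lesssim R^{-1},\qquad|\omega\cdot\bt|\lesssim(Rs)^{-1},\qquad|\omega\cdot\bc|\lesssim(Rs^2)^{-1}.$$
Thus $|\omega\cdot x|\lesssim1$ for all $x\in U_{\tau,R}$.

For every sector $\tau$, let $\phi_\tau$ be the indicator function of $\kappa U_{\tau,R}$, normalized to have integral $1$. If the constant $\kappa\in(0,1)$ is small enough, the last bound shows that $\hat\phi_\tau(\omega)\ge1/2$ whenever $\tau$ is active. So \eqref{CS} implies
$$|\hat g(\omega)|^2\lesssim\sum_{\delta\le s\le1}\sum_{\tau\in\SSS_s}|\hat g_\tau(\omega)\hat\phi_\tau(\omega)|^2.$$
This holds for every $\omega$, since $\hat g$ vanishes outside the sets $\theta-\theta$. By Plancherel,
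$$\int g^2\lesssim\sum_{\delta\le s\le1}\sum_{\tau\in\SSS_s}\|g_\tau*\phi_\tau\|_2^2.$$
Finally, write $g_\tau=\sum_{U\pp U_{\tau,R}}g_\tau1_U$. Each $(g_\tau1_U)*\phi_\tau$ is supported in the concentric double of $U$, and these doubles have bounded overlap. By Young's inequality,
$$\|g_\tau*\phi_\tau\|_2^2\lesssim\sum_{U\pp U_{\tau,R}}\|\phi_\tau\|_2^2\,\|g_\tau1_U\|_1^2\sim\sum_{U\pp U_{\tau,R}}|U|^{-1}\|S_Uf\|_{L^2}^4.\qedhere$$
\end{proof}

\section{The proof of Lemma \ref{bilinear}}\label{secbil}

Fix a sparse family. We say that a quadruple of its directions $(a,b,c,d)$ is \emph{crossing} if
$$(a-b)(a-d)(c-b)(c-d)<0.$$
Equivalently, the four directions are distinct and exactly one of $a,c$ lies between $b$ and $d$. In the next proof, the implicit constants do not depend on $K$.

\begin{lemma}\label{cross}
Let $K$ be large enough. If $\theta_a+\theta_c$ meets $\theta_b+\theta_d$, then either $\{a,c\}=\{b,d\}$ or $(a,b,c,d)$ is crossing.
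\end{lemma}

\begin{proof}
Suppose $\{a,c\}\ne\{b,d\}$. Then some member of one pair is missing from the other pair, and by symmetry we may assume $a\notin\{b,d\}$. In particular $K\delta\le1$. By \eqref{form},
$$r_1\bc(\alpha_1)+r_3\bc(\alpha_3)=r_2\bc(\alpha_2)+r_4\bc(\alpha_4)+O(\delta^2),$$
where $r_i\sim1$ and $\alpha_1,\alpha_2,\alpha_3,\alpha_4$ are within $O(\delta)$ of $a,b,c,d$ respectively. The function
$$q(\alpha)=2\sin\frac{\alpha-\alpha_2}2\,\sin\frac{\alpha-\alpha_4}2=\cos\frac{\alpha_2-\alpha_4}2-\cos\Big(\alpha-\frac{\alpha_2+\alpha_4}2\Big)$$
equals $v\cdot\bc(\alpha)$ for a vector $v$ with $|v|\le2$, and it vanishes at $\alpha_2$ and $\alpha_4$. Taking the dot product with $v$ gives
\begin{equation}\label{test}
r_1q(\alpha_1)+r_3q(\alpha_3)=O(\delta^2).
\end{equation}
For large $K$ the $\alpha_i$ lie in an interval of length $2$, on which $q(\alpha)$ has the same sign as $(\alpha-\alpha_2)(\alpha-\alpha_4)$ and comparable size.

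The point $a$ is at distance at least $K\delta$ from both $b$ and $d$, and at least $|b-d|/2$ from one of them. Hence
$$|q(\alpha_1)|\gtrsim K\delta\,(\delta+|b-d|).$$
If $c\in\{b,d\}$, then $|q(\alpha_3)|\lesssim\delta(\delta+|b-d|)$, which contradicts \eqref{test} for large $K$. So $c\notin\{b,d\}$. Also, since $|q(\alpha_1)|\gtrsim K\delta^2$, equation \eqref{test} forces $q(\alpha_1)q(\alpha_3)<0$. That is,
$$(\alpha_1-\alpha_2)(\alpha_1-\alpha_4)(\alpha_3-\alpha_2)(\alpha_3-\alpha_4)<0.$$
Each of $a-b$, $a-d$, $c-b$, $c-d$ has size at least $K\delta$, so it has the same sign as the corresponding factor here.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bilinear}]
Write
$$[a,b,c,d]=\int f_a\overline{f_b}f_c\overline{f_d},\qquad\sigma(a,b,c,d)=\sgn(a-b)\sgn(c-d).$$
By Plancherel and Lemma \ref{cross}, $[a,b,c,d]$ vanishes except in three cases:
\begin{enumerate}
\item[(i)] $a=b$ and $c=d$, in which case $\sigma=0$;
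\item[(ii)] $a=d\ne b=c$, in which case $\sigma=-1$;
\item[(iii)] $(a,b,c,d)$ is crossing, in which case $\sigma(a,b,c,d)\,\sigma(a,d,c,b)=-1$.
\end{enumerate}

We first prove \eqref{id1}. The function $B_I$ is purely imaginary, so
$$\int|B_I|^2=-\int B_I^2=-\sum_{a,b,c,d\in I}\sigma(a,b,c,d)\,[a,b,c,d].$$
Exchanging $b$ and $d$ preserves both the integral $[a,b,c,d]$ and the set of crossing quadruples, and on that set it reverses $\sigma$. So the terms of type (iii) cancel in pairs. The terms of type (i) are zero, and those of type (ii) give \eqref{id1}. In particular $\int|B_I|^2\le\int g_I^2$, and likewise for $J$.

Next we prove \eqref{id2}. We have
$$\int|f_If_J|^2-\int B_IB_J=\sum_{a,b\in I}\ \sum_{c,d\in J}\big(1-\sigma(a,b,c,d)\big)\,[a,b,c,d].$$
One of the two intervals lies to the left of the other, so $(a-d)(c-b)<0$ in every term. Hence type (ii) does not occur, and every term of type (iii) has $\sigma=1$. Only the terms of type (i) remain, and they add up to $\int g_Ig_J$.

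Combining the two identities,
$$\int|f_If_J|^2\le\int g_Ig_J+\frac12\int|B_I|^2+\frac12\int|B_J|^2\le\frac12\int(g_I+g_J)^2.\qedhere$$
\end{proof}

This completes the proof of Theorems \ref{sqfun} and \ref{main}.

\section{The sharp power of the logarithm}\label{secsharp}

Lemma \ref{bilinear} also recovers the sharp square function estimate \cite[Theorem 1.4]{CDW}, if the triangle inequality in the bisection is replaced by orthogonality. The decomposition below is a variant of the Whitney decomposition of Tao--Vargas--Vega \cite{TVV}. As in \cite{CDW}, the quadratic form of the cone separates the scales.

\begin{prop}
Theorems \ref{sqfun} and \ref{main} hold with $\log2R$ in place of $(\log2R)^2$.
\end{prop}

\begin{proof}
As before, it is enough to prove the square function estimate for a sparse family. After a rotation, its directions lie in $[0,1)$. Any two of them lie in opposite halves $I_-,I_+$ of exactly one dyadic interval $I\subset[0,1)$, and $|I|\ge\delta$. Therefore
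$$f^2=\sum_af_a^2+2\sum_{|I|\ge\delta}f_{I_-}f_{I_+}.$$
The $f_a^2$ are orthogonal by Lemma \ref{cross}, so the first sum has squared $L^2$ norm at most $\int g^2$. We claim that the Fourier supports of the products $f_{I_-}f_{I_+}$ have bounded overlap. Suppose $\zeta\in\theta_a+\theta_c$ with $a<c$. By \eqref{form}, if $K$ is large enough,
$$\zeta_3^2-\zeta_1^2-\zeta_2^2=2r_1r_3\big(1-\cos(\alpha_1-\alpha_3)\big)+O(\delta^2)\sim(c-a)^2,$$
with $r_i,\alpha_i$ as in the proof of Lemma \ref{cross}. If also $\zeta\in\theta_b+\theta_d$ with $b\in I_-$ and $d\in I_+$, then $d-b\sim c-a$. Moreover $[b,d]$ meets $[a,c]$, by Lemma \ref{cross}. So $|I|\gtrsim c-a$, and the midpoint of $I$ is within $O(c-a)$ of $a$. Distinct dyadic intervals of length at least $\lambda$ have midpoints at least $\lambda/2$ apart. Hence there are $O(1)$ such $I$, which proves the claim. By Plancherel and Lemma \ref{bilinear},
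$$\int|f|^4\lesssim\int g^2+\sum_{|I|\ge\delta}\int g_I^2\lesssim\log(2R)\int g^2,$$
because there are $O(\log2R)$ possible lengths $|I|$, and $\sum_Ig_I^2\le g^2$ for each length.
\end{proof}

\end{document}
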